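\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{enumitem}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.0cm,right=3.0cm]{geometry}

\titleformat{\section}{\centering\normalfont\scshape}{\thesection.}{0.5em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{proj\,dim}
\DeclareMathOperator{\Tor}{Tor}

\newcommand\blfootnote[1]{%
  \begingroup\renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{\bf\normalsize\MakeUppercase{The normalized depth function via one Koszul cycle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
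\begin{minipage}{0.85\linewidth}
{\small\textsc{Abstract.} Let $G$ be a cochordal graph without isolated
vertices, and let $g_{I(G)}$ be the normalized depth function of its edge ideal.
Ficarra, Herzog and Hibi proved that $g_{I(G)}(1)=1$ exactly when $G^c$ is
connected with a cut vertex, and that $g_{I(G)}(k)$ then vanishes for all
$k\ge2$. We give a short and elementary proof of this theorem. All upper bounds
for the depth come from one explicit Koszul cycle, which for degree reasons
cannot be a boundary. Neither linear quotients nor simplicial homology are used,
and the vanishing statement turns out to hold for graphs that are not cochordal.
The same method produces graphs whose normalized depth function starts to vanish
at any prescribed place.}
\end{minipage}
\end{center}
\blfootnote{\emph{Keywords:} Squarefree powers, depth, Koszul homology, chordal
graphs, matchings.}

\section{Introduction}

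The squarefree powers of an edge ideal record the matchings of a graph, and their
depth has been studied since the work of Erey, Herzog, Hibi and Saeedi Madani
\cite{EHHM}. Let $K$ be a field, $S=K[x_1,\dots,x_n]$, and let $G$ be a finite
simple graph on $[n]=\{1,\dots,n\}$. Throughout, $G$ has no isolated vertices. A
\textit{$k$-matching} $M$ is a set of $k$ pairwise disjoint edges, and $V(M)$ is
the union of these edges. The largest possible $k$ is the \textit{matching number}
$\nu(G)$. Put $x_F=\prod_{i\in F}x_i$ for $F\subseteq[n]$. For $1\le k\le\nu(G)$,
the \textit{$k$th squarefree power} of the edge ideal $I(G)=I(G)^{[1]}$ and the
\textit{normalized depth function} are given by
$$
I(G)^{[k]}=\big(x_{V(M)}: M \text{ a $k$-matching of } G\big),\qquad
g_{I(G)}(k)=\depth\big(S/I(G)^{[k]}\big)-(2k-1).
$$

This function is defined in \cite{EHHM} for every squarefree monomial ideal, and is
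conjectured there to be non-increasing. In that generality the conjecture was
disproved by Seyed Fakhari \cite{SF}. For edge ideals, $g_{I(G)}(1)=0$ holds if and
only if the complementary graph $G^c$ is disconnected, and then $g_{I(G)}$ is
identically zero \cite[Corollaries 2.2 and 2.6]{EHHM}. The next case,
$g_{I(G)}(1)=1$, was settled for cochordal graphs by Ficarra, Herzog and Hibi
\cite[Theorem 3.1]{FHH}. Their result is Theorem \ref{Thm:main} below.

The proof in \cite{FHH}, the only one we know of, treats $k=1$ by Hochster's formula
and the homology of clique complexes of chordal graphs. For $k\ge2$ it needs that
$I(G)^{[k]}$ has linear quotients, which rests on the theorem of Herzog, Hibi and
Zheng on ordinary powers \cite{HHZ}. It then checks a criterion from
\cite[Proposition 3.3]{EHHM} on the last ``special'' matching in a linear quotient
order. The purpose of this article is to show that none of these tools is necessary.

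\medskip
In Section 2 we prove Theorem \ref{Thm:main}. The key point (Lemma \ref{Lem:cycle})
is that a $(k-1)$-matching and a complete bipartite subgraph disjoint from it give a
Koszul cycle whose coefficients are minimal generators of $I(G)^{[k]}$. Such a cycle
is never a boundary, whatever the resolution of $I(G)^{[k]}$ looks like. It remains
to choose the matching (Lemma \ref{Lem:matching}) and to bound the depth from below
when $k=1$ (Lemma \ref{Lem:chordal}). Apart from textbook homological algebra, we
only use that a chordal graph has a simplicial vertex.

Several ingredients have precedents. The cycle is modelled on the one behind the
nonvanishing theorem of Green and Lazarsfeld \cite[Appendix]{Gr}. The role of
complete bipartite subgraphs in the linear strand of $I(G)$ is known from
\cite{Ki,RV}, and Koszul cycles were used to bound the depth of ordinary powers in
\cite{HHQ}. The edge exchanges in Lemma \ref{Lem:matching} are those of
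\cite[Lemma 3.8]{FHH}; see also \cite[Lemma 2.4 and Theorem 2.5]{EHHM}, where a
$(k-1)$-matching is fixed to build a well-ordered facet cover. Formula
\eqref{eq:kappa} for $k=1$ appears in Goodarzi \cite[Corollary 3.4]{Go}, where it is
derived from the theorems of Hochster and Fr\"oberg. We reprove it by deleting
simplicial vertices, a standard induction (compare \cite[Lemma 3.1]{DE}). What we
add is the use of the cycle for all squarefree powers at once.

In Section 3, which is not needed for Theorem \ref{Thm:main}, the same method gives
a direct proof of the second main result of \cite{FHH} (Theorem \ref{Thm:sm}).
Results of \cite{EHHM,FHH} are numbered as in the arXiv versions.

\section{Cochordal graphs whose complement has a cut vertex}

In this section we prove the theorem of Ficarra, Herzog and Hibi.

\medskip
A graph $H$ is \textit{chordal} if all its induced cycles are triangles, and $G$ is
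\textit{cochordal} if $G^c$ is chordal. A \textit{separator} of $H$ is a set $T$ of
vertices, possibly empty, such that $H-T$ has at least two connected components. If
$H$ is connected and $\{v\}$ is a separator, then $v$ is a \textit{cut vertex}. We
call two disjoint non-empty sets $A,B\subseteq[n]$ \textit{joined} if
$\{a,b\}\in E(G)$ for all $a\in A$ and $b\in B$. Thus $T$ is a separator of $G^c$ if
and only if $[n]\setminus T$ is the union of two joined sets.

\begin{theorem}[{\cite[Theorem 3.1]{FHH}}]\label{Thm:main}
For a cochordal graph $G$ without isolated vertices, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G^c$ is connected and has a cut vertex;
\item $g_{I(G)}(1)=1$;
\item $g_{I(G)}(1)=1$ and $g_{I(G)}(k)=0$ for $2\le k\le\nu(G)$.
\end{enumerate}
\end{theorem}

The proof uses the Koszul complex, see \cite[Section 1.6]{BH}. This is the exterior
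algebra over $S$ on $e_1,\dots,e_n$, with the derivation $\partial$ given by
$\partial(e_i)=x_i$. We write $e_F=e_{i_1}\wedge\dots\wedge e_{i_p}$ for
$F=\{i_1<\dots<i_p\}$. For $I=I(G)^{[k]}$, the elements with all coefficients in $I$
form a subcomplex $\mathcal K(I)$, and $H_i(\mathcal K(I))\cong\Tor_i^S(K,I)$. By the
Auslander--Buchsbaum formula,
\begin{equation}\label{eq:AB}
g_{I(G)}(k)=n-2k-\pd I,\qquad \pd I=\max\{i:H_i(\mathcal K(I))\ne0\}.
\end{equation}
The module $H_i(\mathcal K(I))$ lives in degrees $\ge2k+i$. By the Taylor resolution
\cite[Section 7.1]{HH} it also lives in squarefree multidegrees, hence in degrees
$\le n$. So $\pd I\le n-2k$, which is the known inequality $g_{I(G)}(k)\ge0$.

\medskip
Our first lemma supplies all the upper bounds. The empty set counts as a
$0$-matching.

\begin{lemma}\label{Lem:cycle}
Let $N$ be a $(k-1)$-matching of $G$, and let $A,B\subseteq[n]\setminus V(N)$ be
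joined. Then
$$
g_{I(G)}(k)\le n-|V(N)|-|A|-|B|.
$$
\end{lemma}
\begin{proof}
Let $I=I(G)^{[k]}$ and consider
$$
z=x_{V(N)}\,\partial(e_A)\wedge\partial(e_B)
 =\sum_{a\in A,\ b\in B}\pm\,x_{V(N)}x_ax_b\,e_{(A\cup B)\setminus\{a,b\}}.
$$
The first expression shows that $\partial(z)=0$. In the second, different pairs
$(a,b)$ give different basis elements, so $z\ne0$. Each coefficient is, up to sign,
the generator of $I$ that belongs to the $k$-matching $N\cup\{\{a,b\}\}$. Hence $z$
is a cycle of $\mathcal K(I)$ with coefficients of degree $2k$. Boundaries of
$\mathcal K(I)$ have their coefficients in $(x_1,\dots,x_n)I$, which is zero in
degree $2k$. So $z$ is not a boundary, and $\pd I\ge|A|+|B|-2$. Since
$|V(N)|=2k-2$, the claim follows from \eqref{eq:AB}.
\end{proof}

Next we choose $N$, $A$ and $B$ so that they cover all the vertices.

\begin{lemma}\label{Lem:matching}
Suppose that $G^c$ is connected with a cut vertex $v$, and let $2\le k\le\nu(G)$.
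Then $G$ has a $(k-1)$-matching $N$ such that $[n]\setminus V(N)$ is the union of
two joined sets.
\end{lemma}
\begin{proof}
Take a $k$-matching of $G$. If it covers $v$, let $w$ be the partner of $v$;
otherwise let $w$ be any neighbour of $v$ in $G$. At most one edge of the matching
meets $\{v,w\}$, so $G-\{v,w\}$ has a $(k-1)$-matching $M$. Note that
$M\ne\emptyset$.

The set $[n]\setminus\{v\}$ is the union of two joined sets. As $G^c$ is connected,
each of them contains a neighbour of $v$ in $G^c$, and this vertex is not $w$.
Therefore $[n]\setminus\{v,w\}=A\cup B$ with $A$ and $B$ joined.

We may assume that $M$ contains an edge $\{a,b\}$ with $a\in A$ and $b\in B$. Indeed,
suppose it has no such edge. By symmetry, let $\{a,a'\}\in M$ with $a,a'\in A$, and
pick $b\in B$. If $b\notin V(M)$, replace $\{a,a'\}$ by $\{a,b\}$. If
$\{b,b'\}\in M$, then $b'\in B$, and we replace $\{a,a'\},\{b,b'\}$ by
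$\{a,b\},\{a',b'\}$.

Now let $N$ be obtained from $M$ by replacing $\{a,b\}$ with $\{v,w\}$. The sets
$A\setminus V(N)$ and $B\setminus V(N)$ contain $a$ and $b$ respectively, so they are
joined, and their union is $[n]\setminus V(N)$.
\end{proof}

\begin{example}
The graph of \cite[Example 3.6]{FHH} consists of the edge $\{1,6\}$ and all edges
between $\{2,3\}$ and $\{4,5,6\}$. Here $v=1$ and $w=6$. For $k=2$ we get
$N=\{\{1,6\}\}$ and the joined sets $\{2,3\}$, $\{4,5\}$. The cycle
$$
x_1x_6\,(x_2e_3-x_3e_2)\wedge(x_4e_5-x_5e_4)
$$
shows that $\pd I(G)^{[2]}\ge2$, that is, $g_{I(G)}(2)=0$.
\end{example}

Chordality enters only in the last lemma. By a theorem of Dirac \cite{Di}, every
non-empty chordal graph has a \textit{simplicial} vertex, meaning a vertex whose
neighbours form a clique. For any graph $H$ we put
$$
R_H=K[x_i:i\in V(H)]\big/\big(x_ix_j: i\ne j,\ \{i,j\}\notin E(H)\big).
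$$
The monomials supported on cliques of $H$ form a $K$-basis of $R_H$, and
$R_{G^c}=S/I(G)$.

\begin{lemma}\label{Lem:chordal}
Let $c\ge0$, and let $H$ be a chordal graph with more than $c$ vertices, all of whose
separators have at least $c$ elements. Then $\depth R_H\ge c+1$.
\end{lemma}
\begin{proof}
We use induction on $|V(H)|$. If $H$ is complete, $R_H$ is a polynomial ring in at
least $c+1$ variables. Otherwise let $v$ be a simplicial vertex and $U$ its set of
neighbours. The clique $U\cup\{v\}$ is not all of $V(H)$, so $U$ is a separator.
Hence $|U|\ge c$, and the chordal graph $H-v$ has more than $c$ vertices. Every
separator $T$ of $H-v$ is a separator of $H$, because the clique $U\setminus T$ meets
at most one component of $(H-v)-T$. By induction, $\depth R_{H-v}\ge c+1$. In the
exact sequence
$$
0\longrightarrow x_vR_H\longrightarrow R_H\longrightarrow R_{H-v}\longrightarrow0
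$$
the left term is isomorphic to $K[x_i:i\in U\cup\{v\}]$, since $U\cup\{v\}$ is the
only maximal clique containing $v$. Its depth is $|U|+1\ge c+1$. The depth of the
middle term is at least the smaller of the two outer depths
\cite[Proposition 1.2.9]{BH}.
\end{proof}

The theorem now follows by combining the three lemmas.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $\kappa$ be the least size of a separator of $G^c$. It exists and is at most
$n-2$, because the vertices outside an edge of $G$ form a separator. Lemma
\ref{Lem:chordal} gives $g_{I(G)}(1)\ge\kappa$. The complement of a smallest
separator is the union of two joined sets, so Lemma \ref{Lem:cycle} with
$N=\emptyset$ gives $g_{I(G)}(1)\le\kappa$. Thus
\begin{equation}\label{eq:kappa}
g_{I(G)}(1)=\kappa.
\end{equation}
Condition (i) says that $\kappa=1$, so (i)$\Leftrightarrow$(ii). If (i) holds and
$2\le k\le\nu(G)$, then Lemmas \ref{Lem:matching} and \ref{Lem:cycle} give
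$g_{I(G)}(k)\le0$, and hence $g_{I(G)}(k)=0$. This proves (i)$\Rightarrow$(iii), and
(iii)$\Rightarrow$(ii) is trivial.
\end{proof}

\begin{remark}
The implication (i)$\Rightarrow$(iii) holds for every graph $G$ without isolated
vertices. Indeed, Lemmas \ref{Lem:cycle} and \ref{Lem:matching} do not assume
chordality, and they give $g_{I(G)}(1)\le1$ and $g_{I(G)}(k)=0$ for $k\ge2$. Moreover
$g_{I(G)}(1)\ne0$ when $G^c$ is connected \cite[Corollary 2.2]{EHHM}. The converse
does need a hypothesis: $I(G)=(x_1x_2,x_3x_4)$ satisfies (iii), while $G^c$ is a
$4$-cycle and has no cut vertex.
\end{remark}

\section{Normalized depth functions with a prescribed zero set}

We end with a short proof of the following result, which answers a question of
\cite{EHHM}. It was obtained in \cite[Theorem 3.10]{FHH}, with different graphs, from
Theorem \ref{Thm:main} and an induction based on Betti splittings.

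\begin{theorem}\label{Thm:sm}
Let $1\le s<m$, and let $G$ be the disjoint union of $s$ edges and the complete
bipartite graph $K_{m-s,m-s}$. Then $\nu(G)=m$, and $g_{I(G)}(k)=0$ if and only if
$s<k\le m$.
\end{theorem}

A matching $M$ is \textit{dominating} if every vertex outside $V(M)$ has a neighbour
in $V(M)$. We need the next fact, which is proved in \cite[Section 3]{EHHM} under the
additional assumption that $I(G)^{[k]}$ has linear quotients.

\begin{proposition}\label{Prop:dom}
If $g_{I(G)}(k)=0$, then $G$ has a dominating $k$-matching.
\end{proposition}
\begin{proof}
By \eqref{eq:AB}, $H_{n-2k}(\mathcal K(I(G)^{[k]}))\ne0$. This module lives in
squarefree multidegrees of total degree at least $n$, so only in multidegree
$(1,\dots,1)$. Hence there is a non-zero cycle
$z=\sum_Fc_F\,x_F\,e_{[n]\setminus F}$, where $c_F\in K$ and $F$ runs over the vertex
sets of $k$-matchings. Fix $F$ with $c_F\ne0$, and let $t\notin F$. The summand of
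$F$ contributes $\pm c_F\,x_{F\cup\{t\}}\,e_{[n]\setminus(F\cup\{t\})}$ to
$\partial(z)=0$. For this term to cancel, there must be a $k$-matching $M'$ with
$V(M')\subset F\cup\{t\}$ and $V(M')\ne F$. Then $M'$ covers $t$, and the partner of
$t$ lies in $F$. So any matching with vertex set $F$ is dominating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:sm}]
The graph $G$ has $2m$ vertices and a perfect matching, so $\nu(G)=m$. A dominating
matching has an edge in each of the $s+1$ components of $G$. By Proposition
\ref{Prop:dom}, $g_{I(G)}(k)>0$ for $k\le s$. For $s<k\le m$, let $N$ consist of the
$s$ isolated edges and $k-1-s$ disjoint edges of $K_{m-s,m-s}$. The vertices outside
$V(N)$ form two joined sets of size $m-k+1$, so $g_{I(G)}(k)=0$ by Lemma
\ref{Lem:cycle}.
\end{proof}

\end{document}
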